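\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Long-term behaviour of general Lévy processes\\ in a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Lévy process killed on leaving a bounded interval, assuming
topological irreducibility but no absolute continuity. For all but countably
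many lengths of the interval, we show that there is at most one
quasi-stationary distribution, and that the conditioned process converges at
Poisson times to a limit which does not depend on the initial law. For compound
Poisson processes with arbitrary jump law, the convergence holds at
deterministic times. The limit can be singular, and exceptional lengths do
occur. The proofs rest on continuing the resolvent to its first singularity and
on a two-sided substitute for the scale function.
\end{abstract}

\section{Introduction}

Let $X$ be a Markov process which is killed at the time $\tau$ when it first
leaves a set $D$. A probability measure $m$ on $D$ is a \emph{quasi-stationary
distribution} if
\[
  \P_m(X_t\in\cdot\,;\,t<\tau)=e^{-\lambda t}m,\qquad t\ge0,
\]
for some $\lambda>0$, its \emph{rate}. A probability measure is a \emph{Yaglom
limit} if $\P_x(X_t\in\cdot\mid t<\tau)$ converges weakly to it for every
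$x\in D$. For an irreducible chain on a finite set, the Perron--Frobenius
theorem gives a single measure which plays both roles. The usual extensions to
a continuous state space require the process to smooth its initial condition,
through a transition density, a compact operator or a minorisation.

In this work we ask what remains true for a Lévy process in a bounded interval
when no smoothing is available. The question is already non-trivial for a
random walk with a few incommensurable step sizes.

Let $X$ be a real Lévy process with Gaussian coefficient $\sigma$, Lévy measure
$\Pi$ and generator $L$; see \cite{BerBook} for background. Jumps of both signs
are allowed. By a \emph{compound Poisson process} we always mean one without
drift. Fix $a>0$ and put
\[
  D=(0,a),\qquad \tau=\inf\{t\ge0:X_t\notin D\},\qquad
  Q_tf(x)=\E_x[f(X_t);\,t<\tau].
\]
The decay rate of $Q$ is
\[
  \rho=\rho(a)=-\lim_{t\to\infty}\frac1t\log\sup_{x\in D}\P_x(\tau>t),
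\]
where the limit exists by submultiplicativity. Two assumptions will appear.
\begin{enumerate}
\item[(I)] For every $x\in D$ and every non-empty open $O\subset D$, we have
  $\int_0^\infty Q_t\Ind_O(x)\,dt>0$.
\item[(C)] The decay rate is left-continuous at $a$, that is,
  $\rho(a-)=\rho(a)$.
\end{enumerate}
Assumption (I) is topological irreducibility. Something of this kind is needed,
since a walk with integer steps has quasi-stationary distributions on different
cosets of $\Z$. The function $\rho(\cdot)$ is non-increasing, so for any given
$X$, \emph{Assumption (C) holds for all but countably many $a$}.

Weak convergence below refers to measures on $[0,a]$, and a measure without
atoms is called diffuse.

\begin{theorem}\label{t:main}
Assume \textnormal{(I)}. Then $0<\rho<\infty$, and there is a probability
measure $\nu$ on $[0,a]$ with the following properties.
\begin{enumerate}
\item If $X$ is not compound Poisson, then $\nu$ is a diffuse quasi-stationary
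  distribution of rate $\rho$. It is the only quasi-stationary distribution if
  and only if \textnormal{(C)} holds.
\item If $X$ is compound Poisson and \textnormal{(C)} holds, then no measure
  other than $\nu$ is quasi-stationary. The measure $\nu$ is quasi-stationary
  if and only if $\nu(\{0,a\})=0$, which is the case whenever $\Pi$ is diffuse.
\item Suppose that \textnormal{(C)} holds, and let $T_1<T_2<\dotsb$ be the
  arrival times of an independent Poisson process of any rate. For every
  probability measure $\mu$ on $D$,
  \[
    \P_\mu(X_{T_n}\in\cdot\mid T_n<\tau)\to\nu
    \quad\text{weakly as }n\to\infty.
  \]
\item If $X$ is compound Poisson and \textnormal{(C)} holds, then for every
  probability measure $\mu$ on $D$ and every $s\ge0$, as $t\to\infty$,
  \[
    \P_\mu(X_t\in\cdot\mid t<\tau)\to\nu\quad\text{weakly},
    \qquad
    \frac{\P_\mu(\tau>t+s)}{\P_\mu(\tau>t)}\to e^{-\rho s}.
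  \]
\end{enumerate}
\end{theorem}

Two examples show what can happen at this level of generality. In the first,
$X$ has just two jump sizes, (I) and (C) hold, and $\nu$ is singular continuous.
There is no bounded positive invariant function, and convergence in total
variation fails. In the second, (I) holds and there is a continuum of
quasi-stationary distributions, so the exceptional lengths cannot be removed.

The Poisson times in (iii) cannot always be replaced by deterministic ones. Say
that $X$ is \emph{lattice in $D$} if $\sigma=0$ and the restriction of $\Pi$ to
$(-a,a)$ is carried by $d\Z$ for some $d>0$. Write
$U^{(q)}=\int_0^\infty e^{-qt}\P_0(X_t\in\cdot)\,dt$ for the resolvent measure.

\begin{theorem}\label{t:acp}
Assume \textnormal{(I)}, and suppose that $U^{(1)}$ is absolutely continuous.
Then \textnormal{(C)} holds, and a Yaglom limit exists if and only if $X$ is not
lattice in $D$. In that case there is a bounded continuous function $h>0$ on $D$
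such that, for every probability measure $\mu$ on $D$,
\[
  e^{\rho t}\,\P_\mu(X_t\in\cdot\,;\,t<\tau)\to\mu(h)\,\nu
  \quad\text{weakly as }t\to\infty.
\]
\end{theorem}

A process with finite Lévy measure either is compound Poisson or has an
absolutely continuous resolvent. Under (I) and (C), the two theorems therefore
decide the existence of a Yaglom limit for all such processes. Two points are
not settled here. When $\Pi$ is infinite and $U^{(1)}$ is not absolutely
continuous, we prove uniqueness and convergence at Poisson times, but not
convergence at deterministic times. When $X$ is compound Poisson and $\Pi$ has
atoms, we do not rule out that the Yaglom limit charges an endpoint.

\medskip\noindent
The study of this problem goes back to Bertoin \cite{Ber97}, who treated
spectrally negative processes with absolutely continuous transition
probabilities. He expressed the killed resolvent through the scale functions
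$W^{(q)}$, continued it to negative $q$ until it blows up, and applied the
$R$-theory of Tuominen and Tweedie \cite{TT}. In his setting, $\nu(dy)$ is
proportional to $W^{(-\rho)}(a-y)\,dy$. Kolb and Savov \cite{KS} allowed jumps
of both signs. They showed that the killed semigroup is compact, under
hypotheses which again include absolute continuity.

Our starting point is the recent paper of Samanta and Watson \cite{SW} on
refracted processes in a half-line. They read off the decay rate and the
invariant measure from the first singularity of the continued resolvent. They
also observe that Bertoin's hypothesis is restrictive, and weaken it to
conditions on absolutely continuous components of the Lévy measures. We follow
their use of the first singularity in Theorem~\ref{t:acp}. In
Theorem~\ref{t:main} we also extract $\nu$ from that singularity, but
with no absolutely continuous component and no formula for the
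resolvent.

Among general criteria, those of Champagnat and Villemonais \cite{CV} require a
local minorisation, and those of Guillin, Nectoux and Wu \cite{GNW} require the
strong Feller property. The closest uniqueness theorem is that of Benaïm,
Champagnat, Oçafrain and Villemonais \cite{BCOV}. It applies to degenerate
Feller processes, but assumes that the Green operator has a positive
eigenfunction. None of these hypotheses holds in our first example. For singular
laws, the closest work we know is that of Vysotsky and Wachtel \cite{VW}. They
obtain a singular Yaglom limit for autoregressive chains with two-valued
innovations, and remark on the difficulty of adapting compactness methods to
general discrete laws. To our knowledge, neither uniqueness nor convergence was
known for general Lévy processes or random walks in an interval.
Theorem~\ref{t:main} is our main contribution. Theorem~\ref{t:acp} is a
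complement, proved by more familiar means.

The new ingredient is a uniqueness argument. We replace the scale function by a
positive measure $w$ solving $(L+\rho)w=0$ in $D$. Since $L$ commutes with
differentiation, the distribution function of the difference of two such
measures turns out to be a \emph{bounded} invariant function. Thus
non-uniqueness would itself produce the regularity needed for a
Perron--Frobenius argument. This step resembles the division property of kernels
of Toeplitz matrices \cite{HR}.

\medskip\noindent
The paper proceeds as follows. In Section~\ref{s:res} we locate the first
singularity of the resolvent and extract approximately invariant measures from
it. Section~\ref{s:irr} collects the consequences of (I). The uniqueness
argument is in Section~\ref{s:inv}, which ends with the proof of
Theorem~\ref{t:main}(i--ii). Section~\ref{s:long} contains the proofs of
Theorem~\ref{t:main}(iii--iv) and Theorem~\ref{t:acp}. The examples are in the
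appendix.

\section{Resolvents and their first singularity}\label{s:res}

In this section we do not use (I), and suppose only that $0<\rho<\infty$. We
write $\|\cdot\|$ for the supremum norm on $D$.

Let $\underline X$ and $\overline X$ be the running infimum and supremum of $X$.
By quasi-left-continuity, the left limits of $X$ almost surely do not reach the
boundary of $D$ before time $\tau$. Hence, for a Borel set $B$ and a finite
measure $m$ on $D$,
\begin{equation}\label{e:interval}
  mQ_t(B)=\E_0\Bigl[m\bigl((-\underline X_t,\,a-\overline X_t)
  \cap(B-X_t)\bigr)\Bigr].
\end{equation}
By Fatou's lemma, $Q_t\Ind_O$ is lower semicontinuous when $O$ is open, and
hence so is $Q_tf$ for continuous $f\ge0$. Also, $mQ_t$ is absolutely continuous
whenever $m$ is. In particular $Q_t$ acts on $L^\infty(D)$. Submultiplicativity
gives
\begin{equation}\label{e:sup}
  e^{-\rho t}\le\|Q_t1\|\le C_\lambda e^{-\lambda t},
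  \qquad t\ge0,\ \lambda<\rho.
\end{equation}
The resolvent $R^{(q)}=\int_0^\infty e^{-qt}Q_t\,dt$ is therefore bounded and
analytic for $\operatorname{Re}q>-\rho$. With $G=R^{(0)}$, the resolvent
equation reads
\begin{equation}\label{e:res}
  R^{(q)}(\Id+qG)=(\Id+qG)R^{(q)}=G.
\end{equation}

A probability measure $m$ on $D$ is quasi-stationary of rate $\lambda$ if and
only if $\lambda mG=m$. Indeed, this equation implies that $v(t)=mQ_tf$ solves
$v(t)=\lambda\int_t^\infty v(s)\,ds$, and the converse is immediate. We will
work with an approximate version.

\begin{definition}
A sequence $(m_n)$ of probability measures on $D$ is \emph{almost invariant} if
$\|\rho\,m_nG-m_n\|_{\TV}\to0$.
\end{definition}

The last assertion of the next lemma is a form of a classical result of Krein
\cite{KR}.

\begin{lemma}\label{l:sing}
We have $\|R^{(q)}1\|\to\infty$ as $q\downarrow-\rho$. There exists an almost
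invariant sequence. There also exists a positive linear functional $\ell$ on
$L^\infty(D)$ such that
\[
  \ell(1)=1\quad\text{and}\quad\rho\,\ell(Gf)=\ell(f),\qquad f\in L^\infty(D).
\]
\end{lemma}

\begin{proof}
Suppose that $\|R^{(q)}1\|\le C$ for all $q>-\rho$. By monotone convergence, the
kernel $H=\int_0^\infty e^{\rho t}Q_t\,dt$ satisfies $H1\le C$. Then
\[
  \int_0^\infty\frac{t^n}{n!}e^{\rho t}Q_t1\,dt=H^{n+1}1\le C^{n+1},
\]
so $\int_0^\infty e^{(\rho+\varepsilon)t}Q_t1\,dt\le2C$ for
$\varepsilon=1/(2C)$. Since $Q_t1$ is non-increasing in $t$, this gives
$\|Q_t1\|=O(e^{-(\rho+\varepsilon)t})$, contradicting \eqref{e:sup}.

Take $q_n\downarrow-\rho$. By lower semicontinuity, $R^{(q_n)}1$ exceeds half
its supremum on some open interval. Let $\mu_n$ be the uniform law on that
interval, and put $m_n=\mu_nR^{(q_n)}/\mu_nR^{(q_n)}1$. By \eqref{e:res},
\[
  m_n(\Id+q_nG)=\frac{\mu_nG}{\mu_nR^{(q_n)}1}\to0
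\]
in total variation, so $(m_n)$ is almost invariant. The $m_n$ are absolutely
continuous, and so define positive functionals of norm one on $L^\infty(D)$. Any
weak$^*$ cluster point serves as $\ell$.
\end{proof}

For $b\le a$, let $G_b$ be the analogue of $G$ for the interval $(0,b)$. Put
\[
  \omega(\delta)=\sup\{G\Ind_B(x):x\in D,\
  B\text{ an interval of length at most }\delta\}.
\]

\begin{lemma}\label{l:compact}
Suppose that $X$ is not compound Poisson. Then $\omega(\delta)\to0$ as
$\delta\to0$. Moreover, let $b_n\le a$, $b_n\to a$ and
$\lambda_n\to\lambda\in(0,\infty)$, and let $m_n$ be probability measures on
$(0,b_n)$ with $\|\lambda_nm_nG_{b_n}-m_n\|_{\TV}\to0$. Then every weak limit
point of $(m_n)$ is a diffuse quasi-stationary distribution on $D$ of rate
$\lambda$.
\end{lemma}

\begin{proof}
The measure $U^{(1)}$ is diffuse unless $X$ is compound Poisson
\cite[Proposition~I.15]{BerBook}. Since $G=(\Id+G)R^{(1)}$, we have
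\begin{equation}\label{e:dom}
  \|G\Ind_B\|\le(1+\|G1\|)\sup_{x}U^{(1)}(B-x),
\end{equation}
which proves the first claim.

Let $m_n\to m$ along a subsequence. An interval $B$ of length $\delta$ has
$m_n(B)\le\lambda_n\omega(\delta)+o(1)$. Hence $m$ is diffuse, and the
distribution functions of the $m_n$ converge uniformly. For any interval $B$,
\eqref{e:interval} gives
\[
  m_nG_{b_n}(B)=\int_0^\infty\E_0\Bigl[m_n\bigl((-\underline X_t,\,
  b_n-\overline X_t)\cap(B-X_t)\bigr)\Bigr]dt.
\]
The set inside the expectation is an interval, so the expectation converges to
$mQ_t(B)$. It is bounded by $\|Q_t1\|$, which is integrable. Thus
$m(B)=\lambda\,mG(B)$.
\end{proof}

\section{Irreducibility and decay rates}\label{s:irr}

From now on we assume (I). We first show that it confines all decay rates to the
interval $[\rho(a),\rho(a-)]$.

\begin{lemma}\label{l:irr}
Let $K\subset D$ be compact.
\begin{enumerate}
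\item We have $\rho>0$, and $\inf_KG\Ind_O>0$ for each non-empty open
  $O\subset D$.
\item We have $\rho(a-)<\infty$.
\item For every $\lambda>\rho(a-)$ there is $c>0$ such that
  $\P_x(\tau>t)\ge ce^{-\lambda t}$ for all $x\in K$ and $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The process is not constant, so $\P_0(|X_t|\ge a)>0$ for some $t$. Then
$\|Q_t1\|<1$, and $\rho>0$. The function $G\Ind_O$ is positive and lower
semicontinuous, and so is bounded away from zero on $K$.

(ii) Let $O$ be an open interval whose closure lies in $D$, and let $G^\delta$
be the analogue of $G$ for $(\delta,a-\delta)$. By \eqref{e:interval}, the lower
semicontinuous functions $G^\delta\Ind_O$ increase to $G\Ind_O$ as
$\delta\downarrow0$. The open sets $\{G^\delta\Ind_O>\delta\}$ therefore
increase to $D$, and one of them contains $\overline O$. For this $\delta$ we
have $\|(G^\delta)^n1\|\ge\delta^n$. On the other hand, \eqref{e:sup} gives
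$\|(G^\delta)^n1\|\le C_\lambda\lambda^{-n}$ for $0<\lambda<\rho(a-2\delta)$.
Hence $\rho(a-2\delta)\le1/\delta$.

(iii) Choose $b<a$ with $\rho(b)<\lambda$, and let $\delta=a-b$. Choose finitely
many open intervals $O_j\subset D$ such that every open subinterval of $D$ of
length $\delta$ contains some $\overline O_j$.

Fix $t$. By \eqref{e:sup}, there is $y\in(0,b)$ from which $X$ stays in $(0,b)$
up to time $t$ with probability at least $e^{-\lambda t}/2$. By translation,
$\P_z(\tau>t)\ge e^{-\lambda t}/2$ for all $z\in(y,y+\delta)$, and hence for all
$z$ in some $\overline O_j$. Started from $x\in K$, the process enters $O_j$
before $\tau$ with probability at least $G\Ind_{O_j}(x)/\|G1\|$. By (i), this is
bounded below uniformly in $x$ and $j$. The strong Markov property completes the
proof.
\end{proof}

In particular, the results of Section~\ref{s:res} apply. Every probability
measure $\mu$ on $D$ charges some compact set. So under (C), for each
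$\varepsilon>0$ there are $c,C>0$ with
\begin{equation}\label{e:rate}
  ce^{-(\rho+\varepsilon)t}\le\P_\mu(\tau>t)\le Ce^{-(\rho-\varepsilon)t},
  \qquad t\ge0,
\end{equation}
and every quasi-stationary distribution has rate $\rho$.

The functional $\ell$ need not be countably additive. We check next that it is
not concentrated at the boundary.

\begin{lemma}\label{l:ell}
There is a compact set $K\subset D$ with $\ell(\Ind_K)>0$.
\end{lemma}

\begin{proof}
Let $K=[\delta,a-\delta]$. If $X$ is not compound Poisson, then
$\ell(\Ind_{D\setminus K})=\rho\,\ell(G\Ind_{D\setminus K})
\le2\rho\,\omega(\delta)<1$ for small $\delta$.

If $X$ is compound Poisson, then (I) forces $\Pi$ to charge both $(0,a)$ and
$(-a,0)$. For small $\delta$ it charges both $[\delta,a-2\delta]$ and
$[2\delta-a,-\delta]$. From any point of $D\setminus K$, the first jump then
lands in $K$ with probability bounded below. Hence $\inf_DG\Ind_K>0$, and
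$\ell(\Ind_K)=\rho\,\ell(G\Ind_K)>0$.
\end{proof}

\section{Scale measure and invariant measure}\label{s:inv}

Our aim in this section is to show that all almost invariant sequences have the
same limit.

When $X$ is compound Poisson, we write $\Lambda=\Pi(\R)$, $\kappa=\Lambda-\rho$
and
\[
  Jf(x)=\int f(x+y)\Ind_D(x+y)\,\Pi(dy),\qquad x\in D.
\]
Then $Q_t=e^{t(J-\Lambda)}$ and $G=(\Lambda-J)^{-1}$, so that
$\rho G-\Id=(J-\kappa)G$. In this case,
\begin{equation}\label{e:cp}
  (m_n)\text{ is almost invariant}\iff\|m_nJ-\kappa m_n\|_{\TV}\to0.
\end{equation}

Returning to general $X$, let $\widehat L$ be the generator of $-X$. For a
finite signed measure $w$ of compact support, we define $Lw$ as the distribution
$f\mapsto\int\widehat Lf\,dw$, where $f\in C_c^\infty(\R)$. We identify an
integrable function $F$ with $F(x)\,dx$. By translation invariance, $L$ commutes
with differentiation and with convolution by test functions.

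\begin{definition}
A \emph{scale measure} is a probability measure $w$ on $[0,a]$ which satisfies
$(L+\rho)w=0$ in $D$, in the sense of distributions. If $X$ is not compound
Poisson, we also require $w$ to be diffuse.
\end{definition}

In the setting of \cite{Ber97}, this role is played by $W^{(-\rho)}(x)\,dx$,
restricted to $[0,a]$ and normalised.

\begin{lemma}\label{l:limit}
Let $m$ be a weak limit point of an almost invariant sequence $(m_n)$. Then the
image of $m$ under $x\mapsto a-x$ is a scale measure.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(D)$, Dynkin's formula gives $GLf=-f$ on $D$. Therefore
\[
  m_n(Lf+\rho f)=(m_n-\rho\,m_nG)(Lf)\to0.
\]
The function $Lf$ is continuous on $\R$, so $m(Lf+\rho f)=0$. Reflection
exchanges $L$ and $\widehat L$, which gives the required equation. If $X$ is not
compound Poisson, then $m$ is diffuse by Lemma~\ref{l:compact}.
\end{proof}

The following lemma passes from measures to bounded functions.

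\begin{lemma}\label{l:primitive}
Let $w_1,w_2$ be scale measures, and put $F(x)=(w_1-w_2)((-\infty,x])$. Then
$(L+\rho)F=0$ in $D$, and $F=\rho GF$ almost everywhere on $D$.
\end{lemma}

\begin{proof}
The function $F$ is bounded and right-continuous. It vanishes outside $[0,a)$,
because $w_1$ and $w_2$ have equal mass. The derivative of the distribution
$(L+\rho)F$ is $(L+\rho)(w_1-w_2)$, which vanishes in $D$. Hence $(L+\rho)F=c$
in $D$, for some constant $c$. We claim that
\begin{equation}\label{e:F}
  F=\rho GF-c\,G1\quad\text{almost everywhere on }D.
\end{equation}

If $X$ is compound Poisson, then $LF=(J-\Lambda)F$ almost everywhere on $D$, and
\eqref{e:F} follows on applying $G$.

Otherwise, $F$ is continuous on $\R$. Let $F_\varepsilon$ be its convolution
with a smooth probability density supported in $(-\varepsilon,\varepsilon)$.
Then $F_\varepsilon\in C_c^\infty(\R)$, and $(L+\rho)F_\varepsilon=c$ on
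$(\varepsilon,a-\varepsilon)$. Let $\tau_\delta$ be the exit time from
$(\delta,a-\delta)$, where $\delta>\varepsilon$. For $x$ in this interval,
Dynkin's formula gives
\[
  \E_x[F_\varepsilon(X_{\tau_\delta})]-F_\varepsilon(x)
  =\E_x\int_0^{\tau_\delta}\bigl(c-\rho F_\varepsilon(X_s)\bigr)\,ds.
\]
By uniform convergence, the same identity holds for $F$. As $\delta\downarrow0$,
quasi-left-continuity shows that $\tau_\delta\uparrow\tau$ and
$X_{\tau_\delta}\to X_\tau$ almost surely. Since $F(X_\tau)=0$ and
$\E_x\tau<\infty$, dominated convergence yields \eqref{e:F}.

Finally, we apply $\ell$ to \eqref{e:F}. This gives $\ell(F)=\ell(F)-c/\rho$, so
$c=0$.
\end{proof}

\begin{lemma}\label{l:sign}
Let $F\colon D\to\R$ be bounded and right-continuous, with $F=\rho GF$ almost
everywhere. Then $F$ does not take both positive and negative values.
\end{lemma}

\begin{proof}
Suppose that it does. Then each of $F^+$ and $F^-$ is bounded away from zero on
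some open interval. Almost everywhere,
\[
  \rho G|F|-|F|=\rho\,(GF^++GF^-)-\rho\,|GF^+-GF^-|=2\rho\min(GF^+,GF^-).
\]
Take $K$ from Lemma~\ref{l:ell}. By Lemma~\ref{l:irr}(i), the right-hand side is
at least a positive multiple of $\Ind_K$, so $\ell$ is strictly positive on it.
But $\ell$ vanishes on the left-hand side, a contradiction.
\end{proof}

\begin{proposition}\label{p:unique}
There is exactly one scale measure. Let $\nu$ be its image under $x\mapsto a-x$.
Then every almost invariant sequence converges weakly to $\nu$.
\end{proposition}

\begin{proof}
Existence follows from Lemmas~\ref{l:sing} and~\ref{l:limit}. By compactness of
$[0,a]$ and Lemma~\ref{l:limit}, it only remains to prove uniqueness.

Suppose that $w_1\ne w_2$ are scale measures, and define $F$ as in
Lemma~\ref{l:primitive}. It is not almost everywhere zero, and it has one sign
by Lemma~\ref{l:sign}. Hence $h=F/\int F$ is a probability density. By
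Lemma~\ref{l:primitive}, $h(x)\,dx$ is a scale measure and $h=\rho Gh$ almost
everywhere.

For $i=1,2$, let $F_i$ be the distribution function of $w_i-h(x)\,dx$, and put
$c_i=\int F_i$. By Lemma~\ref{l:primitive} again, $F_i-c_ih$ satisfies the
hypotheses of Lemma~\ref{l:sign}. Its integral is zero, so $F_i=c_ih$ almost
everywhere. Since $c_1-c_2=\int F\ne0$, we may suppose that $c_1\ne0$.
Differentiating, we obtain
\[
  w_1=h+c_1h'
\]
as compactly supported distributions on $\R$. Testing against $e^{x/c_1}$ gives
\[
  \int e^{x/c_1}\,w_1(dx)=\int e^{x/c_1}h(x)\,dx-\int e^{x/c_1}h(x)\,dx=0,
\]
which is impossible for a probability measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i--ii)]
Lemma~\ref{l:irr} gives $0<\rho<\infty$. Under (C), any quasi-stationary
distribution $m$ has rate $\rho$. The constant sequence $(m)$ is then almost
invariant, so $m=\nu$.

(i) By Lemma~\ref{l:compact} with $b_n=a$, the measure $\nu$ is diffuse and
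quasi-stationary of rate $\rho$. Suppose that (C) fails. For $b<a$ close to $a$
we have $0<\rho(b)<\infty$. Lemmas~\ref{l:sing} and~\ref{l:compact} do not use
(I), so they provide a quasi-stationary distribution on $(0,b)$ of rate
$\rho(b)$. Letting $b\uparrow a$ in Lemma~\ref{l:compact}, we obtain one on $D$
of rate $\rho(a-)\ne\rho$. It differs from $\nu$.

(ii) The equation for the scale measure says that $\Pi*\nu=\kappa\nu$ on $D$. If
$\nu(\{0,a\})=0$, this reads $\nu J=\kappa\nu$, so $\nu$ is quasi-stationary.
The converse holds by definition. Next, (I) implies that $\Pi(D-x)>0$ for every
$x\in[0,a]$. Hence $\kappa\nu(D)=\Pi*\nu(D)>0$, and $\kappa>0$. By \eqref{e:cp},
an almost invariant sequence satisfies $\kappa m_n(B)\le\sup_x\Pi(B-x)+o(1)$.
Taking $B$ to be a short interval shows that $\nu$ is diffuse whenever $\Pi$ is.
\end{proof}

\section{Long-term behaviour of the conditioned process}\label{s:long}

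To prove convergence, it is now enough to show that the conditioned laws are
almost invariant. The rough estimate \eqref{e:rate} suffices for this. The
mechanism is that of the ratio limit theorem of Kingman and Orey \cite{KO}:
a subexponential change of weights does not destroy exponential concentration.
We use it in the following standard form.

\begin{lemma}\label{l:conc}
Let $Y_r$ be random variables such that $r^{-1}\log\E e^{uY_r}\to\phi(u)$ as
$r\to\infty$, for $u$ near zero, where $\phi$ is finite and differentiable at
zero. Then $\E|Y_r/r-\phi'(0)|\to0$.
\end{lemma}

\begin{proof}
Put $Z=Y_r-r\phi'(0)$. For small $u>0$, Jensen's inequality gives
$u\E|Z|\le\log(\E e^{uZ}+\E e^{-uZ})$. Hence
\[
  \limsup_{r\to\infty}\frac{\E|Z|}{r}
  \le\frac1u\max\{\phi(u)-u\phi'(0),\,\phi(-u)+u\phi'(0)\},
\]
and the right-hand side tends to zero with $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii--iv)]
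Write $M(t)=\P_\mu(\tau>t)$.

(iii) Let $q>0$ be the rate of the Poisson process. For $p>0$ put
\[
  Z_n(p)=\mu(R^{(p)})^n1=\int_0^\infty\frac{t^{n-1}}{(n-1)!}e^{-pt}M(t)\,dt.
\]
The conditioned law at time $T_n$ is $m_n=\mu(R^{(q)})^n/Z_n(q)$. Let $Y_n$ have
density proportional to $t^{n-1}e^{-qt}M(t)$. By \eqref{e:rate},
$Z_n(p)^{1/n}\to1/(p+\rho)$. So for $|u|<q$,
\[
  \frac1n\log\E e^{uY_n}=\frac1n\log\frac{Z_n(q-u)}{Z_n(q)}
  \to\log\frac{q+\rho}{q+\rho-u}.
\]
Now
\[
  (q+\rho)\,m_nR^{(q)}-m_n=\frac1{Z_n(q)}\int_0^\infty
  \Bigl(\frac{(q+\rho)t}{n}-1\Bigr)\frac{t^{n-1}}{(n-1)!}e^{-qt}\,\mu Q_t\,dt.
\]
The total variation of this measure is at most $\E|(q+\rho)Y_n/n-1|$, which
tends to zero by Lemma~\ref{l:conc}. By \eqref{e:res},
\[
  \bigl((q+\rho)R^{(q)}-\Id\bigr)(\Id+qG)=\rho G-\Id.
\]
Thus $(m_n)$ is almost invariant, and Proposition~\ref{p:unique} applies.

(iv) Let $m_t=\mu Q_t/M(t)$, and let $Y_t$ have the law of the number of jumps
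up to time $t$, given $t<\tau$:
\[
  \P(Y_t=n)=\frac{e^{-\Lambda t}}{M(t)}\frac{t^n}{n!}\,\mu J^n1.
\]
Then $\E e^{uY_t}=e^{\Lambda t(e^u-1)}M(e^ut)/M(t)$. By \eqref{e:rate},
$t^{-1}\log\E e^{uY_t}\to\kappa(e^u-1)$. Shifting the index of summation gives
\[
  m_tJ-\kappa m_t=\frac{e^{-\Lambda t}}{M(t)}\sum_{n\ge0}
  \Bigl(\frac nt-\kappa\Bigr)\frac{t^n}{n!}\,\mu J^n.
\]
Hence $\|m_tJ-\kappa m_t\|_{\TV}\le\E|Y_t/t-\kappa|\to0$. By \eqref{e:cp} and
Proposition~\ref{p:unique}, $m_t\to\nu$. Finally,
$-M'(t)/M(t)=\Lambda-m_tJ1\to\rho$, and integrating over $[t,t+s]$ gives the
ratio limit.
\end{proof}

When the resolvent has a density, the first singularity is a simple pole. As in
\cite{Ber97,SW}, we can then use a Tauberian argument. Note that such a process
is not compound Poisson, so $\nu$ is quasi-stationary. By (I), $\nu=\rho\,\nu G$
charges every non-empty open subset of $D$.

\begin{lemma}\label{l:pole}
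Suppose that $U^{(1)}$ is absolutely continuous.
\begin{enumerate}
\item The map $q\mapsto R^{(q)}$ extends meromorphically to $\mathbb C$. It has
  a simple pole at $-\rho$ with residue $f\mapsto\nu(f)h$, where $h$ is bounded,
  continuous and positive. Moreover, \textnormal{(C)} holds.
\item If there is another pole on the line $\operatorname{Re}q=-\rho$, then $X$
  is lattice in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e:dom}, $\|G\Ind_B\|\to0$ as the Lebesgue measure of $B$ tends to
zero. A bounded sequence $(f_n)$ has a subsequence which converges weak$^*$ in
$L^\infty(D)$ to some $f$. Along it, $Gf_n\to Gf$ boundedly and pointwise. By
Egorov's theorem, $G^2f_n\to G^2f$ uniformly. So $G^2$ is compact on the bounded
measurable functions. By Riesz--Schauder theory, $R^{(q)}=G(\Id+qG)^{-1}$ is
meromorphic, and at any pole $-z$ there is a bounded $\varphi\ne0$ with
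$zG\varphi=\varphi$.

Any such $\varphi$ satisfies $Q_t\varphi=e^{-zt}\varphi$, and is continuous on
$D$. To see the latter, extend $\varphi$ by zero. For large $p$ we have
$\varphi=(p+z)R^{(p)}\varphi$, and hence
\[
  \Bigl|\varphi(x)-(p+z)\int\varphi(x+y)\,U^{(p)}(dy)\Bigr|
  \le\frac{|p+z|}{p}\,\|\varphi\|\,\E_xe^{-p\tau}.
\]
The integral is continuous in $x$, because $U^{(p)}$ has a density. The bound
tends to zero locally uniformly in $D$ as $p\to\infty$.

By Lemma~\ref{l:sing}, $-\rho$ is a pole, of order $n$ say. The operator
$A=\lim_{q\downarrow-\rho}(q+\rho)^nR^{(q)}$ is positive and non-zero, and
\eqref{e:res} gives $\rho GA=\rho AG=A$. So $h=A1$ is non-zero and continuous,
and by (I) it is positive. Since $\nu R^{(q)}1=1/(q+\rho)$ and $\nu(h)>0$, we
must have $n=1$. For each $x$, the measure $A(x,\cdot)/h(x)$ is quasi-stationary
of rate $\rho$, so it equals $\nu$ by Proposition~\ref{p:unique}.

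If $m$ is quasi-stationary of rate $\lambda$, then
$m(h)=\rho\,mGh=(\rho/\lambda)\,m(h)$. Thus $\lambda=\rho$ and $m=\nu$.
Theorem~\ref{t:main}(i) now gives (C).

(ii) Take $\varphi$ as above, with $z=\rho+i\beta$ and $\beta\ne0$. The function
$e^{\rho t}Q_t|\varphi|-|\varphi|$ is non-negative and lower semicontinuous, and
its $\nu$-integral is zero. It therefore vanishes on $D$. By (I), $|\varphi|>0$,
so we can write $\varphi=|\varphi|e^{i\theta}$ with $\theta$ continuous. The
equality $|Q_t\varphi|=Q_t|\varphi|$ forces
\begin{equation}\label{e:phase}
  \theta(X_t)-\theta(x)+\beta t\in2\pi\Z\quad\text{for all }t<\tau,
  \qquad\P_x\text{-almost surely},
\end{equation}
for each $x\in D$. Here we have used right-continuity to treat all $t$ at once.

We claim that $\theta$ is affine. Given a small $\delta>0$, choose $t$ such that
$\P_0(X_t=0)=0$ and $\P_0(\sup_{s\le t}|X_s|<\delta)>0$. This is possible
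because $U^{(1)}(\{0\})=0$. Apply \eqref{e:phase} to the translates of a single
path by all rational $x\in(\delta,a-\delta)$. By continuity, we obtain $y$ with
$0<|y|<\delta$ such that $\theta(x+y)-\theta(x)$ is constant on
$(\delta,a-\delta)$. For each $r>0$, the continuous function
$x\mapsto\theta(x+r)-\theta(x)$ therefore has arbitrarily small periods on
compact subintervals of $(0,a-r)$. It is thus constant, which proves the claim.

Let $\xi$ be the slope of $\theta$. Then \eqref{e:phase} says that
$\xi(X_t-x)+\beta t\in2\pi\Z$ for $t<\tau$, and $\xi\ne0$ because $\beta\ne0$.
So all jumps before $\tau$ lie in $d\Z$, where $d=2\pi/|\xi|$. By the
compensation formula,
\[
  \int_DG(x,dv)\,\Pi\bigl((D-v)\setminus d\Z\bigr)=0.
\]
Since $G(x,\cdot)$ has full support, $\Pi((-a,a)\setminus d\Z)=0$. In particular
$\Pi$ is finite. Until the first jump or $\tau$, continuity gives
$\xi(X_t-x)+\beta t=0$, so $\sigma=0$.
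\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:acp}]
We have just proved (C). Suppose that $X$ is lattice in $D$. As it is not
compound Poisson, it has a drift $\gamma\ne0$. Jumps of size at least $a$ kill
the process, so
\[
  \E_x\bigl[e^{2\pi iX_t/d}\mid t<\tau\bigr]=e^{2\pi i(x+\gamma t)/d}.
\]
This does not converge, and there is no Yaglom limit.

Suppose now that $X$ is not lattice in $D$. We use the Wiener--Ikehara theorem
\cite[Chapter~III, Section~4]{Kor} in the following form. If $V$ is
non-decreasing, $\int_0^\infty e^{-pt}\,dV(t)$ converges for
$\operatorname{Re}p>1$, and its difference from $c/(p-1)$ extends continuously
to $\operatorname{Re}p\ge1$, then $e^{-t}V(t)\to c$.

For bounded $f\ge0$, put $\psi_f(t)=e^{\rho t}\mu Q_tf$ and
$V(t)=\int_0^te^r\psi_f(r)\,dr$. The transform of $V$ is $\mu R^{(p-1-\rho)}f$.
By Lemma~\ref{l:pole}, the theorem applies with $c=\mu(h)\nu(f)$. Therefore
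\begin{equation}\label{e:window}
  \int_0^se^r\psi_f(t+r)\,dr\to\mu(h)\nu(f)(e^s-1),\qquad s>0.
\end{equation}
Since $e^{-\rho t}\psi_1(t)$ is non-increasing, taking $s$ small shows that
$\psi_1(t)\to\mu(h)$. For non-negative $f\in C_c^\infty(D)$, Dynkin's formula
shows that $\psi_f$ is Lipschitz, with constant
$\|Lf+\rho f\|\sup_t\psi_1(t)$. So \eqref{e:window} also gives
$\psi_f(t)\to\mu(h)\nu(f)$. We have shown vague convergence on $D$ and
convergence of the total mass, which together give weak convergence.
\end{proof}

\appendix
\section{Two examples}

Fix an irrational $\alpha\in(0,1)$. Both examples are compound Poisson processes
built on the rotation of the circle by $\alpha$. In the first, $\nu$ projects to
a conformal measure of the rotation, of the kind studied in \cite{CG,DY}. The
eigenvalue argument which proves its singularity is classical; compare
\cite{Pet}.

\begin{proposition}
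Let $\Pi=\delta_\alpha+\delta_{\alpha-1}$ and $a=1+\eta$, where
$0<\eta<\min(\alpha,1-\alpha)$. Then \textnormal{(I)} and \textnormal{(C)} hold,
$\rho=2-2^\eta$, and $\nu$ is a diffuse quasi-stationary distribution. If
$\eta\notin\Z+\alpha\Z$, then $\nu$ is singular.
\end{proposition}

\begin{proof}
Let $k(u)$ be the number of points of $D$ congruent to $u$ modulo $1$. It is $2$
if the fractional part of $u$ lies in $(0,\eta)$, and $1$ otherwise. From any
$x\in D$, at least one of the two jumps lands in $D$. If $k(x+\alpha)=2$, then
$x\in(1-\alpha,1-\alpha+\eta)$ and both do. So the points reached from $x$ in
one jump are exactly the points of $D$ congruent to $x+\alpha$. This gives (I),
and
\[
  J^n1(x)=2^{N_n(x)},\qquad N_n(x)=\#\{1\le j\le n:k(x+j\alpha)=2\}.
\]
By equidistribution, $N_n/n\to\eta$ uniformly. Hence $\rho=2-2^\eta$ and
$\kappa=2^\eta$. This is continuous in $\eta$, so (C) holds.

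Recall that $\Pi*\nu=\kappa\nu$ on $D$. If $\nu$ had an atom, it would therefore
have one at some $x\in D$. The residue class of $x+n\alpha$ would then have mass
at least $\nu(\{x\})2^{N_n(x)-n\eta}$. By the Denjoy--Koksma inequality
\cite[Chapter~VI]{Her}, $|N_n(x)-n\eta|\le2$ whenever $n$ is the denominator of
a convergent of $\alpha$. The classes are disjoint, so $\nu$ would have infinite
mass. Thus $\nu$ is diffuse, and it is quasi-stationary by
Theorem~\ref{t:main}(ii).

Translations preserve the Lebesgue decomposition, so the absolutely continuous
part of $\nu$ solves the same equation. Its projection to $\R/\Z$ has a density
$g$ satisfying
\[
  2^\eta g(u+\alpha)=k(u+\alpha)\,g(u)\quad\text{almost everywhere}.
\]
If $g$ is not null, then it is positive almost everywhere, by ergodicity. In
that case $\exp(2\pi i\log_2g)$ is an eigenfunction of the rotation with
eigenvalue $e^{-2\pi i\eta}$, which forces $\eta\in\Z+\alpha\Z$.
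\end{proof}

In the singular case there is no bounded positive $h$ with $Q_th=e^{-\rho t}h$,
since a multiple of $h(x)\,dx$ would be a second scale measure. Moreover, the
conditioned laws started from a point are purely atomic, so they do not converge
to $\nu$ in total variation.

\begin{proposition}
For $k\ge1$, let $z_k$ be the fractional part of $-k\alpha$. Let $a=1$ and
\[
  \Pi=\delta_\alpha+\delta_{\alpha-1}+\sum_{j\ge1}20^{-j}\delta_{z_{j+1}-z_1}.
\]
Then \textnormal{(I)} holds, and there is a quasi-stationary distribution of
rate $\Lambda-s$ for every $s\in[1/2,1)$. In particular, \textnormal{(C)} fails.
\end{proposition}

\begin{proof}
From $x\in D\setminus\{z_1\}$, exactly one of the first two jumps lands in $D$,
and it performs the rotation by $\alpha$. From $z_1$, neither does. The orbit of
any point under these jumps either is dense or ends at $z_1$. From $z_1$ the
process can jump to every other $z_k$, and these points are dense. This proves
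(I).

From $z_k$, the killed process moves to $z_{k-1}$ at rate $1$ if $k\ge2$, and to
$z_{k+j}$ at a rate $p_{k,j}\in\{0,20^{-j}\}$. It has no other moves within $D$.
Fix $s\in[1/2,1)$, and define
\[
  u_1=1,\qquad u_{k+1}=su_k-\sum_{j=1}^{k-1}p_{k-j,j}\,u_{k-j}.
\]
We claim that $0<u_k/4\le u_{k+1}\le su_k$ for all $k$. If this holds for all
smaller indices, then $0<u_{k-j}\le4^ju_k$. The sum therefore lies between $0$
and $u_k\sum_{j\ge1}5^{-j}=u_k/4$, which gives the claim for $k$.

It follows that $m=\sum_ku_k\delta_{z_k}$ is a finite positive measure. The
recursion says that $mJ=sm$, so $mQ_t=e^{-(\Lambda-s)t}m$.
\end{proof}

\end{document}
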